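\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\qed}{\mbox{\ \ \ }\rule{6pt}{7pt}}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill\qed\par\bigskip}
\newenvironment{proofof}[1]{\noindent{\em Proof of #1:}}{\hfill\qed\par\bigskip}

\begin{document}

\title{A Bottleneck Approach to Convergence in First-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoy, Jain, and Wilkens showed that four axioms of bidder behavior drive a repeated utility-target auction to its egalitarian equilibrium. Their proof sorts bidders into levels and follows each level into a prescribed interval, first from below and then from above.

We give a short proof that does not follow the bids through time. Take the bid vectors that occur infinitely often, and add the egalitarian equilibrium to them. Every vector in this set nearly satisfies the core constraints, and every bidder is blocked by a core constraint near her lowest utility-target in the set. A single inequality shows that any set with these two properties is small. With $n$ bidders and bid increment $\epsilon$, the utility-targets eventually stay within $(n+1)2^{n-1}\epsilon$ of equilibrium.
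\end{abstract}

\section{Introduction}

In 1986, Bernheim and Whinston~\cite{BW86} studied first-price auctions in which each bidder names a payment for every outcome. They singled out equilibria in which a bidder offers her value less a fixed profit. There are usually many such equilibria, and the static theory does not say which one bidders will find, or whether they will find one at all.

Hoy, Jain, and Wilkens~\cite{HJW13} gave a dynamic answer. In their {\em utility-target auction}, each bidder names the utility she wants and adjusts this target in small steps. Suppose that bidders who miss their targets ask for less, the most demanding of them first, and that bidders try asking for more once everyone is satisfied. Their main theorem~\cite[Theorem 6.4]{HJW13} says that the targets then converge to the egalitarian equilibrium. We give a simpler proof of this theorem.

\paragraph{The Original Argument.} The proof in~\cite{HJW13} groups bidders into levels by equilibrium utility and assigns each level an upper and a lower tolerance, which can be as large as $2^{2n-1}\epsilon$. One lemma shows that a level eventually rises above its lower bound once the earlier levels have settled. A second lemma uses witness outcomes to show that it then falls below its upper bound. Both compare current and equilibrium bids on a pair of outcomes, with cases according to each other bidder's level and the direction of her error.

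\paragraph{Convergence through Bottlenecks.} We replace the levels, the tolerances, and both lemmas with one static statement, Lemma~\ref{lem:small}. It rests on two observations. First, the losers of an auction always form a coalition whose core constraint is tight or violated. A bidder therefore asks for less only when she has the largest target in such a coalition, which we call a bottleneck for her. Second, a bidder who returns to her lowest recurring target must step down to it, so she has a bottleneck within $\epsilon$ of that target.

Lemma~\ref{lem:small} says that a set of nearly feasible vectors has small diameter if each bidder has a bottleneck near her minimum over the set. The equilibrium can be added to the recurring vectors without disturbing these hypotheses. One application of the lemma thus shows both that the bids settle and where they settle.

The proof uses no outside results, and it allows several welfare-optimal outcomes and arbitrary tie-breaking during the run. One axiom of~\cite{HJW13} can be read in two ways. We use the reading on which the original proof relies, and we show in Section~\ref{sec:reading} that the theorem is false under the other.

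\paragraph{Related Work.} The model and the theorem are from~\cite{HJW13}, which contains the only earlier proof we know of. We keep two of its ideas: looking back to the last time at which everyone was winning, and the exchange argument behind its witness outcomes, which reappears in Lemma~\ref{lem:leximin}.

The link between profit-target equilibria and the core goes back to Bernheim and Whinston~\cite{BW86}; see also Milgrom~\cite{M04}. Lemma~\ref{lem:losers} is a form of the standard method for finding a most violated core constraint, as in Day and Raghavan~\cite{DR07}. Cheng et al.~\cite{C23} study the leximin point of the core as a payment rule for package auctions and prove that it exists and is unique.

Bottlenecks are borrowed from flow control, where they characterize max-min fair rates~\cite[Section 6.5]{BG92}. Lemma~\ref{lem:small} is a robust form of the uniqueness of those rates. Its exponential constant has a precedent in the sensitivity bounds of Afek, Mansour, and Ostfeld~\cite{AMO99}. Our contribution is the form of this lemma and its application to the recurring bids.

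\section{Definitions and Preliminaries}

There is a set $N=\{1,\dots,n\}$ of bidders and a finite set of outcomes. Bidder $i$ has value $v_i(o)\ge0$ for outcome $o$, and we write $m_i=\max_o v_i(o)$. For a vector $\pi\in\mathbb{R}^n$ and a set $S\subseteq N$, let $\pi(S)=\sum_{j\in S}\pi_j$.

\subsection{Utility-Target Auctions}

Each bidder submits a valuation $x_i$ and a {\em target} $\pi_i$, thereby offering $b_i(o)=\max(x_i(o)-\pi_i,0)$ for each outcome $o$. The auctioneer selects an outcome $\hat o$ with the highest total offer, keeping the previous outcome in case of a tie. Bidder $i$ pays $b_i(\hat o)$ and has utility $u_i=v_i(\hat o)-b_i(\hat o)$.

As in~\cite{HJW13}, bidders in the repeated auction report $x_i=v_i$, so their bids are described by the target vector $\pi$. Bidder $i$'s utility at an outcome $o$ is then $\min(v_i(o),\pi_i)$. She is a {\em winner} if $v_i(\hat o)\ge\pi_i$ and a {\em loser} otherwise.

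\subsection{Egalitarian Equilibria}

A bid profile and its selected outcome $\hat o$ are an {\em equilibrium} if no bidder gains by switching to any other bid. They are {\em cooperatively envy-free (CEF)} if, for every outcome $o$,
\begin{equation}\label{eq:cef}
\sum_{j\in N}\max\bigl(v_j(o)-b_j(o)-u_j,\,0\bigr)\le\sum_{j\in N}\bigl(b_j(\hat o)-b_j(o)\bigr).
\end{equation}
A vector is {\em leximin} in a set if it is lexicographically largest there once every vector's coordinates are sorted in increasing order.

\begin{definition}
The {\em egalitarian equilibrium} is the CEF equilibrium whose utility vector is leximin among those of all CEF equilibria. It is represented by the bids in which each target equals the bidder's utility.
\end{definition}

\section{Static Equilibrium Analysis}

We first locate the egalitarian equilibrium. Let $w(T)=\max_o\sum_{j\in T}v_j(o)$ and $W=w(N)$. Define the {\em capacity} of a coalition $S$ and the {\em core} $P$ by
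\[
c(S)=W-w(N\setminus S),\qquad
P=\{\pi\ge0:\ \pi(S)\le c(S)\text{ for all }S\subseteq N\}.
\]
The core is compact and contains $0$. If $o^*$ maximizes welfare, then every $\pi\in P$ satisfies
\begin{equation}\label{eq:cap}
\pi_i\le c(\{i\})\le v_i(o^*)\le m_i .
\end{equation}

\begin{theorem}\label{thm:static}
The core has a unique leximin point $\pi^*$, and the bids $(v_i,\pi_i^*)$ with a welfare-optimal outcome form the egalitarian equilibrium.
\end{theorem}

We prove this after three lemmas, which also carry the dynamic analysis.

\subsection{Bottlenecks}

\begin{definition}
A set $S\ni i$ is a {\em bottleneck} for bidder $i$ at $\pi$ if $\pi(S)\ge c(S)$ and $\pi_j\le\pi_i$ for all $j\in S$.
\end{definition}

\begin{lemma}\label{lem:losers}
At targets $\pi\ge0$, the highest total offer is
\[
W-\pi(N)+\max_{S\subseteq N}\bigl(\pi(S)-c(S)\bigr),
\]
and the set $L$ of losers attains the maximum. Hence $\pi\in P$ if $L$ is empty, and otherwise $L$ is a bottleneck for any loser whose target is largest in $L$.
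\end{lemma}

\begin{proof}
The total offer for $o$ is $\max_T\sum_{j\in T}(v_j(o)-\pi_j)$, attained by $T=\{j:v_j(o)\ge\pi_j\}$. Maximizing over $o$ gives $\max_T(w(T)-\pi(T))$, attained by the set of winners. Substituting $T=N\setminus S$ gives the formula. Finally, $S=\emptyset$ has $\pi(S)-c(S)=0$. So the maximum is $0$ if $L$ is empty, and $\pi(L)\ge c(L)$ in any case.
\end{proof}

\begin{lemma}\label{lem:leximin}
At a leximin point $\pi^*$ of $P$, every bidder has a bottleneck.
\end{lemma}

\begin{proof}
Suppose $i$ has none. Then every set $S\ni i$ with $\pi^*(S)=c(S)$ meets $H=\{j:\pi^*_j>\pi^*_i\}$. Add $\eta>0$ to coordinate $i$ and subtract $\eta$ from each coordinate in $H$. No tight constraint has its sum increased. For small $\eta$, the new vector therefore lies in $P$, and all changed coordinates exceed $\pi_i^*$. The coordinates below $\pi_i^*$ are as before and one fewer equals $\pi_i^*$, so $\pi^*$ was not leximin.
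\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:small}
Let $X\subset\mathbb{R}^n$ be finite and nonempty, let $\ell_i=\min_{p\in X}p_i$, and let $\epsilon\ge0$. Suppose that
\begin{enumerate}
\item[(a)] $q(S)\le c(S)+\epsilon$ for all $q\in X$ and $S\subseteq N$, and
\item[(b)] each bidder $i$ has a bottleneck at some $p\in X$ with $p_i\le\ell_i+\epsilon$.
\end{enumerate}
Then any two vectors in $X$ differ by at most $(n+1)2^{n-1}\epsilon$ in every coordinate.
\end{lemma}

\begin{proof}
Number the bidders so that $\ell_1\le\dots\le\ell_n$, and let $d_i=\max_{q\in X}q_i-\ell_i$. Fix $i$. Take $p$ and its bottleneck $S$ from (b), and take $q\in X$ with $q_i=\ell_i+d_i$. Since $q(S)\le c(S)+\epsilon\le p(S)+\epsilon$,
\[
d_i-\epsilon\ \le\ q_i-p_i\ \le\ \epsilon+\sum_{j\in S\setminus\{i\}}(p_j-q_j).
\]
A term with $j<i$ is at most $d_j$. A term with $j>i$ is at most $\epsilon$, because $p_j\le p_i\le\ell_i+\epsilon\le\ell_j+\epsilon\le q_j+\epsilon$. Thus $d_i\le(n+1)\epsilon+\sum_{j<i}d_j$, and by induction $d_i\le(n+1)2^{i-1}\epsilon$.
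\end{proof}

\subsection{The Leximin Point as an Equilibrium}

\begin{proofof}{Theorem~\ref{thm:static}}
A leximin point $\pi^*$ exists: maximize the smallest coordinate over the compact set $P$, then the second smallest, and so on. Any two leximin points coincide, by Lemma~\ref{lem:leximin} and Lemma~\ref{lem:small} with $\epsilon=0$.

{\em The bids $(v_i,\pi_i^*)$ are a CEF equilibrium.} By~\eqref{eq:cap}, a welfare-optimal outcome $o^*$ gives each bidder utility $\pi_i^*$ and receives a total offer of $W-\pi^*(N)$. By Lemma~\ref{lem:losers}, no outcome receives more. No outcome gives bidder $i$ more than $\pi_i^*$, so the left side of~\eqref{eq:cef} is zero and the bids are CEF.

Now let $S$ be a bottleneck for $i$. For some outcome, the bidders outside $S$ alone offer at least $w(N\setminus S)-\pi^*(N\setminus S)=W-\pi^*(N)$. So no deviation by $i$ lowers the highest total offer. Whichever outcome is selected after a deviation, she must then pay at least her old offer for it, which leaves her at most $\pi_i^*$.

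{\em Every CEF equilibrium has its utility vector $u$ in $P$.} We have $u\ge0$, since a bidder may offer zero for every outcome. Adding $\sum_j(b_j(o)+u_j)$ to both sides of~\eqref{eq:cef} gives the middle inequality in
\[
u(S)+\sum_{j\notin S}v_j(o)\ \le\ \sum_{j\in N}\max\bigl(v_j(o),\,b_j(o)+u_j\bigr)\ \le\ \sum_{j\in N}v_j(\hat o)\ \le\ W .
\]
Maximizing over $o$ gives $u(S)\le c(S)$. Hence $\pi^*$ is leximin among the utility vectors of CEF equilibria.
\end{proofof}

\section{Dynamic Analysis}

Fix an increment $\epsilon>0$ and any initial targets $\pi_i^0\in[0,m_i]$. A {\em run} is a sequence $\pi^0,\pi^1,\dots$ in which, at each step, one bidder moves her target up or down by $\epsilon$, stopping short only at an endpoint of $[0,m_i]$. If bidding ends, the last vector is repeated forever. Decreasing a target raises the bid, and increasing it lowers the bid; we speak only of targets.

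Following~\cite{HJW13}, the auction {\em converges} to $\pi^*$ if for each $\delta>0$ there is an increment $\epsilon$ for which every run eventually stays within $\delta$ of $\pi^*$ in every coordinate.

\subsection{Axioms and Results}

The four axioms of~\cite{HJW13} are as follows.
\begin{itemize}
\item[(A1).] Losers can only decrease their targets, and winners can only increase theirs. Bidding does not end while there is a loser.
\item[(A2).] Whenever there is a loser, the next move is made by a loser.
\item[(A3).] A winner $i$ whose target is below $m_i$ increases it sooner or later, unless she becomes a loser and remains one.
\item[(A4).] A loser does not move while another loser has a larger target.
\end{itemize}

\begin{theorem}\label{thm:main}
In every run satisfying (A1)--(A4), for all sufficiently large $t$,
\[
\|\pi^t-\pi^*\|_\infty\le(n+1)2^{n-1}\epsilon .
\]
In particular, the auction converges to the egalitarian equilibrium.
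\end{theorem}

\subsection{Convergence Proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Bidder $i$'s target always lies in $[0,m_i]$ and differs from $0$, $m_i$, or $\pi_i^0$ by a multiple of $\epsilon$. So the run visits finitely many vectors, and from some time $t_0$ on it visits only vectors that occur infinitely often. Let $X$ consist of these recurring vectors together with $\pi^*$. It suffices to check the two hypotheses of Lemma~\ref{lem:small}.

{\em Hypothesis (a).} Call a time {\em calm} if there are no losers. At any other time, the next move decreases a target, by (A1) and (A2). This cannot go on forever, so there are infinitely many calm times. Let $t$ come after the first of them, and let $s\le t$ be the latest. Then $\pi^s\in P$ by Lemma~\ref{lem:losers}, and of the moves from $s$ to $t$ only the first can be an increase. Thus $\pi^t(S)\le\pi^s(S)+\epsilon\le c(S)+\epsilon$ for all $S$. This covers every recurring vector, and $\pi^*$ lies in $P$.

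{\em Hypothesis (b).} Fix $i$ and let $\ell_i=\min_{p\in X}p_i$. If $\ell_i=\pi_i^*$, take $p=\pi^*$ and apply Lemma~\ref{lem:leximin}. Otherwise $\ell_i<\pi_i^*\le m_i$, and bidder $i$'s target equals $\ell_i$ infinitely often. She is a winner at every calm time, so by (A3) she does not stay at $\ell_i$ forever. Hence at some time after $t_0$ she steps down to $\ell_i$ from a vector $p\in X$, and $p_i\le\ell_i+\epsilon$. By (A1) and (A4), she makes this move as a loser with the largest target. By Lemma~\ref{lem:losers}, she has a bottleneck at $p$.
\end{proofof}

\subsection{The Reading of Axiom (A3)}\label{sec:reading}

The wording of (A3) in~\cite{HJW13} excuses a winner whom another bidder turns into a loser, without saying for how long. The proof there uses the axiom as we do: its lower-bound lemma needs every bidder eventually to try a higher target when winning. If a momentary loss could cancel that obligation, the theorem would be false.

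To see this, take two outcomes and three bidders with values $v_1=v_2=(1,0)$ and $v_3=(0,1)$. The core is $\{\pi\ge0:\pi_1+\pi_2\le1,\ \pi_3=0\}$, so $\pi^*=(\frac12,\frac12,0)$. For any $\epsilon<\frac14$, the following cycle can repeat forever, with ties going to the previous outcome.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{targets}&\text{total offers}&\text{outcome}&\text{losers}\\ \hline
(\frac34-\epsilon,\frac14,0)&(1+\epsilon,1)&1&\text{none}\\
(\frac34-\epsilon,\frac14,\epsilon)&(1+\epsilon,1-\epsilon)&1&3\\
(\frac34-\epsilon,\frac14,0)&(1+\epsilon,1)&1&\text{none}\\
(\frac34,\frac14,0)&(1,1)&1&\text{none}\\
(\frac34+\epsilon,\frac14,0)&(1-\epsilon,1)&2&1,2\\
(\frac34,\frac14,0)&(1,1)&2&1,2
\end{array}
\]
The cycle obeys (A1), (A2), and (A4), and bidders 1 and 3 keep trying higher targets. Bidder 2 never moves, but in each cycle bidder 1 makes her a loser and then a winner again. Her target stays $\frac14$ away from equilibrium however small $\epsilon$ is.

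\section{Conclusion and Open Questions}

Convergence to the egalitarian equilibrium comes down to two properties of the recurring bids: they nearly lie in the core, and each bidder has a bottleneck near her lowest target. Any other adjustment rule with these properties has the same limit, by Lemma~\ref{lem:small}. The argument leaves two quantitative questions.
\begin{enumerate}
\item {\em Must the error grow exponentially with the number of bidders?} A polynomial bound might hold for structured valuations, such as those of sponsored search.
\item {\em How long does convergence take?} The axioms let a winner wait arbitrarily long, so an answer requires a bound on such delays.
\end{enumerate}

\end{document}
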